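\documentclass{amsart}
\usepackage{amssymb,amscd,amsthm}

\newtheoremstyle{par}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnumber{ (#2)}}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\numberwithin{equation}{subsection}
\theoremstyle{par}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Notation}{Notation}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\OK}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
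\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sHom}{\mathbf{Hom}}
\DeclareMathOperator{\sExt}{\mathbf{Ext}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\title[Derived Cartier duality for N\'eron models]
{Grothendieck's pairing on N\'eron component groups: derived Cartier duality and general commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a complete discrete valuation field with perfect residue field, Suzuki deduced Grothendieck's conjecture on component groups from a local duality for abelian varieties. We lift this to a duality between the N\'eron models themselves. On a suitable site over the ring of integers, the derived dual of the identity component of one model is the other model, placed in degree one. In equal characteristic, we extend the local duality to all commutative algebraic groups, and Grothendieck's conjecture to all smooth connected ones that have N\'eron models. For wound unipotent groups we also allow imperfect residue fields.
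\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $K$ be a complete discrete valuation field, $\OK$ its ring of integers and $k$ its residue field, of characteristic $p>0$. Until Theorem \ref{D}, we take $k$ to be perfect. If a smooth $K$-group $G$ has a N\'eron (lft) model $\cG$, we write $\Phi_G=\pi_0(\cG_k)$.

Grothendieck \cite[IX, \S1]{SGA7} attached to an abelian variety $A$ a pairing $\Phi_{A^\vee}\times\Phi_A\to\Q/\Z$ and conjectured that it is perfect. After partial results of B\'egueri, McCallum, Werner and others, Suzuki \cite{S20} proved the conjecture by establishing an isomorphism
\begin{equation}\label{suzuki}
R\bG(A^\vee)^{\SD\SD}\isomto R\bG(A)^{\SD}[1].
\end{equation}
Here $R\bG$ is the cohomology of $K$, regarded as a complex on the ind-rational pro-\'etale site of $k$, and $\SD=R\sHom(\,\cdot\,,\Z)$ is the Serre dual. This isomorphism also contains \v{S}afarevi\v{c}'s conjecture, a theorem of B\'egueri, Bester and Bertapelle.

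Analogues of \eqref{suzuki} are known for tori and $1$-motives \cite{S20,S19}, for finite group schemes \cite{Beg,Pep,S20}, and for unipotent groups in characteristic $p$ \cite[\S\S3--4]{S22}. For finite $k$, there are Pontryagin dualities for more general groups \cite{Ros,GA}. For imperfect $k$, Grothendieck's pairing can be degenerate \cite{BB}.

We strengthen \eqref{suzuki} in three directions. We enlarge the class of coefficients, we replace the duality of cohomology by a duality of the models, and for unipotent groups we remove the perfectness of $k$.

Let $S$ be $\Spec K$ or $\Spec\OK$. If $\chr K=p$, let $S_\RP$ be Kato's site of relatively perfect $S$-schemes, that is, those with invertible relative Frobenius \cite{Kat}. If $\chr K=0$, we give this name to the site of flat $S$-schemes with perfect special fiber (compare \cite[\S3]{KS}). The topology is the \'etale one. Let $S_\ps\subset S_\RP$ be the subsite of \emph{pro-smooth} objects, those that are locally filtered inverse limits of smooth affine $S$-schemes. Group schemes are viewed as sheaves on these sites.

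Let $\cD(K)\subset D(K_\RP)$ be the triangulated subcategory generated by lattices, tori, abelian varieties and, if $\chr K=p$, by $\Ga$. In characteristic $p$, every commutative group scheme of finite type defines an object of $\cD(K)$ (\S\ref{cartier}).

\begin{MainThm}\label{A}
The category $\cD(K)$ has a triangulated duality $M\mapsto M^D$, with $M^{DD}=M$, such that $M^D=R\sHom(M,\Gm)$ on $K_\ps$. For every $M\in\cD(K)$, cup product and the valuation give an isomorphism
\[
\theta_M\colon R\bG(M^D)^{\SD\SD}\isomto R\bG(M)^{\SD}.
\]
\end{MainThm}

Call a smooth commutative algebraic group \emph{wound} if it contains no $\Ga$. These are the groups that have N\'eron lft-models \cite[10.2, Thms.\ 1, 2]{BLR}. Let $\cW(K)$ be the class of wound groups $G$ that contain no non-trivial torus and for which the order of $\pi_0(G)$ is a power of the characteristic exponent of $K$. Their N\'eron models are of finite type.

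In characteristic zero, $\cW(K)$ is the class of abelian varieties. In characteristic $p$ it also contains the wound unipotent groups and Totaro's pseudo-abelian varieties \cite{Tot}, whose N\'eron models are studied in \cite{Ove}.

\begin{MainThm}\label{B}
Let $G\in\cW(K)$. Then $G^D[1]$ is the sheaf defined by a group $G^\vee\in\cW(K)$, and $\theta_G$ induces a perfect pairing and an isomorphism
\[
\Phi_{G^\vee}\times\Phi_G\to\Q/\Z,\qquad
\bH^1(G^\vee)\isomto\sExt^1(\bG(G),\Q/\Z).
\]
For abelian varieties, the pairing is Grothendieck's.
\end{MainThm}

The group $G^\vee$ is unique up to relative perfection, and this ambiguity does not affect $\Phi_{G^\vee}$. For wound groups containing tori, the corresponding statement is the exact sequence \eqref{eight}.

Our main result is the following. Write $\cG^0\subset\cG$ for the open subgroup with generic fiber $G$ and connected special fiber.

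\begin{MainThm}\label{C}
Let $K$ have either characteristic. Let $G\in\cW(K)$, and let $\cG$, $\cG^\vee$ be the N\'eron models of $G$, $G^\vee$. On $\OK_\ps$ there are canonical isomorphisms
\[
R\sHom(\cG^0,\Gm)[1]\cong\cG^\vee,\qquad
R\sHom(\cG,\Gm)[1]\cong\cG^{\vee0}.
\]
\end{MainThm}

This goes beyond \eqref{suzuki} already for abelian varieties, and it involves no double dual. The assertion about $\sExt^1$ is a form of Grothendieck's conjecture. \v{S}afarevi\v{c}'s conjecture says that $\sExt^2(\cG^0,\Gm)$ and $\sExt^3(\cG^0,\Gm)$ have no non-zero sections over $\Spec\OK$ when $k$ is algebraically closed. Theorem \ref{C} says that all higher Ext sheaves vanish on the whole site. For abelian schemes, the vanishing of the fppf sheaf $\sExt^2$ is proved in \cite{RR}.

Now let $\chr K=p$ and $[k:k^p]=p^r<\infty$. Over a field $F$ with a $p$-basis of $d$ elements, Kato's functor $\DD_F=R\sHom(\,\cdot\,,\nu_\infty(d))$ is a duality on the category $D_0(F)$ of bounded complexes with unipotent cohomology. It sends a wound unipotent group $U$ to another one, $U^\vee$ (\S\ref{rp}). For such a $U$ over $K$, with N\'eron model $\cU$, put
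\[
\Phi^w_U=\cU_k/(\text{maximal split unipotent subgroup}).
\]
This is a wound unipotent $k$-group, and it equals $\Phi_U$ if $k$ is perfect. Writing $K=k((t))$, let $R\Psi M$ be the sheafification of $R\mapsto R\Gamma(R((t)),M)$ on $k_\RP$.

\begin{MainThm}\label{D}
Assume $\chr K=p$ and $[k:k^p]=p^r<\infty$.
\begin{enumerate}
\item For $M\in D_0(K)$, the tame symbol gives $R\Psi(\DD_KM)\isomto\DD_k(R\Psi M)$.
\item For wound unipotent $U$, it gives $\Phi^w_{U^\vee}\isomto(\Phi^w_U)^\vee$ on $k_\RP$.
\item If moreover $k$ is separably closed, then $H^1(K,U^\vee)\cong\Ext^1_{k_\RP}(\Gr\cU,\nu_\infty(r))$, where $\Gr$ is the Greenberg transform.
\end{enumerate}
\end{MainThm}

We do not treat groups with a non-zero semi-abelian part over imperfect $k$.

\subsection{General picture}
We use \eqref{suzuki} and its analogue for tori as input. The unipotent case of Theorems \ref{A} and \ref{B} is essentially in \cite[\S\S3--4]{S22}. Theorem \ref{A} follows by d\'evissage once we know that the classical duals and Kato's dual are values of a single functor.

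Theorem \ref{B} does not follow by d\'evissage. The functor $G\mapsto\Phi_G$ is not exact, and the quotient of a pseudo-abelian variety by its abelian part can be $\Ga$, which has no N\'eron model. Instead we use Theorem \ref{A} to control the dual: a copy of $\Ga$ in $G^D$ would make its cohomology too large.

For Theorem \ref{C} we start, as Grothendieck did, from $0\to\Gm\to j_*\Gm\to i_*\Z\to0$. Our test schemes have perfect special fibers, so there are no wild Brauer classes and $Rj_*\Gm=j_*\Gm$. The obstruction to the theorem is then a torsion complex on the special fiber. We show that its reduction modulo $p$ is ind-algebraic. It can therefore be tested over fields, where Theorem \ref{B} applies.

Theorem \ref{D} rests on a growth estimate for the $p$-polynomials that define wound groups.

\subsection{Organization}
\S2 collects facts about the sites. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in \S\S3, 4, 5 and 6, respectively.

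\begin{Notation}
All groups are commutative, and set-theoretic questions are ignored. We write $M/n$ for $M\otimes^L\Z/n\Z$, and $\PD$ for the Pontryagin dual. A prime element of $\OK$ is denoted by $\pi$, or by $t$ if $\chr K=p$.

For a relatively perfect $k$-algebra $R$, let $\bO(R)$ be the complete flat $\OK$-algebra lifting $R$, and let $\bK(R)=\bO(R)[1/\pi]$. For smooth $\cG$, put $\Gr_m\cG(R)=\cG(\bO(R)/\pi^m)$ and $\Gr\cG=\varprojlim\Gr_m\cG$.

The terms proalgebraic, ind-algebraic and Serre reflexive are used as in \cite[\S2]{S20}. By \cite[(2.3.4)]{S20}, the proalgebraic, the ind-algebraic and the ind-proalgebraic groups are each closed under kernels, cokernels and extensions of sheaves on the ind-rational pro-\'etale site.
\end{Notation}

\section{Site-theoretic preliminaries}

\subsection{Relatively perfect groups}\label{rp}
In this subsection $S$ is the spectrum of a field or of $\OK$, of characteristic $p$ and with a $p$-basis of $d<\infty$ elements.

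For an $S$-scheme $X$, let $X_n$ be its Weil restriction along the $n$-th power of Frobenius. The schemes $X_n$ all define the same sheaf on $S_\RP$, and $X^\RP=\varprojlim X_n$ represents it \cite[\S1]{Kat}. If $X$ is smooth, then $X^\RP$ is pro-smooth. Relatively perfect $\OK$-algebras are flat: $tx=0$ gives $tx^p=0$, and so $x=0$ because $t$ belongs to a $p$-basis.

Over a field, we call a sheaf \emph{algebraic} if it is defined by a smooth algebraic group. Let $D_0(S)\subset D(S_\RP)$ be the thick subcategory generated by $\Ga$. Put $\nu_n(q)=W_n\Omega^q_{\log}$, $\nu_\infty(q)=\varinjlim\nu_n(q)$ and $\DD_S=R\sHom(\,\cdot\,,\nu_\infty(d))$. The Cartier operator gives an exact sequence
\begin{equation}\label{cartierseq}
0\to\nu_1(d)\to\Omega^d\xrightarrow{1-C}\Omega^d\to0.
\end{equation}
We use the following known results.

\begin{Thm}\label{known}\leavevmode
\begin{enumerate}
\item Multiplication $\Ga\times\Omega^d\to\Omega^d$ and the boundary of \eqref{cartierseq} give $\Omega^d[-1]\isomto\DD_S(\Ga)$. The functor $\DD_S$ is an involution of $D_0(S)$ \cite[Thms.\ 3.2, 4.3]{Kat}.
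\item Over a field, algebraic sheaves are closed under kernels, cokernels and extensions \cite[Prop.\ 8.12]{BS}. The objects of $D_0(S)$ are the bounded complexes with unipotent algebraic cohomology \cite[Prop.\ 3.2]{S22}.
\item Over a field, $\nu_n(q)$ is wound unipotent. If $U$ is wound unipotent, then $\DD_S(U)$ is a wound unipotent group $U^\vee$ in degree $0$ \cite[Props.\ 3.4, 3.5]{S22}.
\item Over an infinite field, a smooth unipotent group killed by $p$ is the kernel of a separable $p$-polynomial $\Ga^m\to\Ga$. If the group is wound, one can arrange that the principal part of the polynomial has no non-trivial rational zero \cite[B.1.13, B.1.7]{CGP}.
\end{enumerate}
\end{Thm}

A homomorphism from $\Ga^\RP$ to an algebraic group factors through a vector group $(\Ga)_n$. Hence, among algebraic sheaves, subgroups of wound groups are wound and quotients of split unipotent groups are split. By (a) and (c), for any unipotent $U$ the complex $\DD_S(U)$ lies in degrees $0$ and $1$, and its $H^1$ is split.

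If $d=1$, the sequence $0\to\Gm\to\Gm[1/p]\to\nu_\infty(1)\to0$ of \cite[\S2]{OS} gives
\begin{equation}\label{gmdual}
R\sHom(M,\Gm)=\DD_S(M)[-1]\qquad(M\in D_0(S)).
\end{equation}

\subsection{Ext groups and change of site}
An abelian sheaf $G$ has a functorial resolution whose terms are finite sums of sheaves $\Z[G^s]$ (the Breen--Deligne resolution, \cite[Thm.\ 4.5]{Sch}). Thus $\Ext^*_T(G,F)$ is the abutment of a spectral sequence built from the groups $H^*(G^s\times T,F)$.

\begin{Prop}\label{BD}
Let $S$ be the spectrum of $K$, $\OK$ or $k$.
\begin{enumerate}
\item Let $G$ be a smooth $S$-group scheme or a group object of $S_\ps$. For $F\in D^+(S_\RP)$, the formation of $R\sHom(G,F)$ commutes with restriction to $S_\ps$.
\item If $G$ and $T$ are quasi-compact quasi-separated objects of $S_\RP$, then $\Ext^q_T(G,\,\cdot\,)$ commutes with filtered direct limits.
\item Let $F$ be a filtered direct limit of smooth group schemes. For such $G$ and $T$, the group $\Ext_T^q(G,F)$ turns filtered inverse limits in $(G,T)$ with affine transition maps into direct limits.
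\end{enumerate}
\end{Prop}

\begin{proof}
Parts (b) and (c) follow from the corresponding properties of \'etale cohomology. Part (a) is clear when the sheaf $G$ is representable in $S_\ps$, as in \cite[\S2]{KS}. This leaves the case $S=\Spec\OK$ and $\chr K=0$, which is the next lemma.
\end{proof}

\begin{Lem}
Let $\chr K=0$. Let $X$ be a smooth $\OK$-scheme, $T\in\OK_\ps$ and $F\in D^+(\OK_\RP)$. Then $R\Gamma(X\times T,F)$ is the same on $\OK_\RP$ and on $\OK_\ps$.
\end{Lem}

\begin{proof}
We may assume that $T$ is affine and replace $X\times T$ by an \emph{elementary} scheme, meaning an affine scheme \'etale over some $\A^m_T$. Consider $\sigma\colon\A^2\to\A^1$, $(y,z)\mapsto y^p+\pi z$.

(i) The map $\sigma$ is surjective on points with values in affine objects of $\OK_\RP$. The fiber through $(y,z)$ consists of the points $(y+\pi w,\,z+(y^p-(y+\pi w)^p)/\pi)$, with $w$ unique. So if a morphism of sheaves $E\to\A^1$ lifts through $\sigma$, the pullback of $\sigma$ to $E$ is isomorphic to $E\times\A^1$.

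(ii) For elementary $Y$, let $Y'\to Y$ be the pullback of $\sigma^m$. Then $Y'$ is elementary and faithfully flat over $Y$. Every function on $Y$ becomes a $p$-th power modulo $\pi$ on $Y'$, so it lifts through $\sigma$ there. In particular the limit of $Y\leftarrow Y'\leftarrow Y''\leftarrow\cdots$ belongs to $\OK_\ps$. A morphism of sheaves $Y\to\A^1$ is given by a function on $Y_K$ that is integral on this limit, so it is a regular function on $Y$.

Let $\mathcal E$ be the class of sheaves $E=\varprojlim E_n$, where $E_0$ is elementary and each $E_{n+1}\to E_n$ is an identity or a pullback of $\sigma$. For such $E$, put $Y_0=E_0$ and $Y_{n+1}=Y_n'\times_{E_n}E_{n+1}$. By (i) and (ii), $Y_{n+1}$ is $Y_n'$ or $Y_n'\times\A^1$, so it is elementary. Moreover $\tilde E=\varprojlim Y_n$ lies in $\OK_\ps$, and $\tilde E\to E$ is surjective on affine objects. The terms $\varprojlim Y_n\times_{E_n}\dots\times_{E_n}Y_n$ of its \v{C}ech nerve lie in $\mathcal E$.

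Let $C(E)$ be the cone of the map between the two cohomology complexes of $E$. These cones are uniformly bounded below. Suppose that they all lie in degrees $\ge a$. \v{C}ech descent on both sites then gives $H^aC(E)\subset H^aC(\tilde E)=0$. By induction on $a$, all $C(E)$ vanish.
\end{proof}

\section{The duality theorem}
In \S\S3--5 the field $k$ is perfect.

\subsection{Formulation}
For ind-rational $k'$, the ring $\bK(k')$ is an object of $K_\RP$. For $M\in D(K_\RP)$, let $R\bG(M)$ be the pro-\'etale sheafification of $k'\mapsto R\Gamma(\bK(k'),M)$. Write $\bH^q(M)$ for its cohomology and $\bG=\bH^0$. On smooth groups this is the functor $R\tilde\bG$ of \cite[\S3.3]{S20}, since \'etale and fppf cohomology agree for them.

We have $R\bG(\Gm)=\bK^\times$. By cup product and the valuation $\bK^\times\to\Z$, any pairing $N\otimes^LM\to\Gm$ gives a morphism
\[
\vartheta\colon R\bG(N)\to R\bG(M)^\SD.
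\]
When the target is Serre reflexive, $\vartheta^{\SD\SD}$ is a morphism $\theta\colon R\bG(N)^{\SD\SD}\to R\bG(M)^\SD$ through which $\vartheta$ factors.

For a lattice or a torus $M$, let $M'$ be its Cartier dual. For an abelian variety $M$, let $M'=M^\vee[-1]$. The results of Suzuki that we take as input are the following \cite[(4.1.2), (8.1)]{S20}.

\begin{Thm}\label{input}
Let $M$ be a lattice, a torus or an abelian variety. Then $R\bG(M)^\SD$ is Serre reflexive, and $\theta\colon R\bG(M')^{\SD\SD}\to R\bG(M)^\SD$ is an isomorphism.
\end{Thm}

We also need the unipotent case (compare \cite[\S4]{S22}).

\begin{Prop}\label{unip}
Let $\chr K=p$ and $M\in D_0(K)$. Then $R\bG(M)$ is bounded and Serre reflexive, with ind-proalgebraic cohomology. The morphism $\vartheta\colon R\bG(R\sHom(M,\Gm))\to R\bG(M)^\SD$ is an isomorphism.
\end{Prop}

\begin{proof}
We may take $M=\Ga$. Then $R\bG(M)=\bK\cong\bigoplus_{\mathbb N}\Ga\times\prod_{\mathbb N}\Ga$, which is reflexive by \cite[(2.4.1)]{S20}. We have $R\sHom(M,\Gm)=\Omega^1[-2]$ by means of the extension
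\[
0\to\Gm\xrightarrow{p}\Gm\xrightarrow{\dlog}\Omega^1\xrightarrow{1-C}\Omega^1\to0.
\]
This sequence stays exact under $\bG$. The valuation and the residue map the resulting sequence to
\[
0\to\Z\xrightarrow{p}\Z\to\Ga\xrightarrow{1-F^{-1}}\Ga\to0.
\]
So, up to sign, $\vartheta$ is the morphism defined by the residue pairing and the Artin--Schreier class. It is invertible by \cite[(5.2.2.4)]{S20}.
\end{proof}

\subsection{Cartier duality and proof of Theorem \ref{A}}\label{cartier}
Let $\chr K=p$ and let $G$ be a smooth algebraic group. For large $n$, multiplication by $p$ is an isogeny of $p^nG^0$. So this subgroup is semi-abelian, and $G^0/p^nG^0$ is unipotent. A finite \'etale group is the cokernel of an injection of lattices. Hence $G\in\cD(K)$.

A non-smooth group $G$ embeds in a smooth group $G'$. The complex $[G'\to G'/G]\in\cD(K)$ is then the derived image of $G$ from the fppf site.

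From now on in this section, $K$ has either characteristic. A \emph{dual} of $M\in\cD(K)$ is a morphism $M^D\to R\sHom(M,\Gm)$, with $M^D\in\cD(K)$, that is invertible on $K_\ps$. By \eqref{BD}(a), $M^D$ then represents the functor $N\mapsto\Hom(N\otimes^LM,\Gm)$ on $\cD(K)$. Hence duals are unique and functorial. The objects that have a dual form a triangulated subcategory, on which $M\mapsto M^D$ is triangulated. This subcategory contains the lattices, and in characteristic $p$ it contains $D_0(K)$ by \eqref{gmdual}.

\begin{Prop}\label{classical}
If $M$ is a torus or an abelian variety, then $M'$ is a dual of $M$.
\end{Prop}

\begin{proof}
Let $Q$ be the cone of $M'\to R\sHom(M,\Gm)$. It suffices to show that $Q$ has torsion cohomology on $K_\ps$ and that $Q/l=0$ for every prime $l$.

Let $T=\varprojlim T_\lambda$ with $T_\lambda$ smooth affine. The resolution of \S2.2 shows that $\Ext^q_T(M,\Gm)$ is the direct limit of the fppf groups $\Ext^q_{T_\lambda}(M_n,\Gm)$. Here we put $M_n=M$ in characteristic zero. The map $M_n\to M$ is faithfully flat, with kernel killed by a power of $p$. So after tensoring with $\Q$ we may replace $M_n$ by $M$. In degrees $\le1$ the Ext sheaves are the classical ones. In degrees $\ge2$ the Ext groups are torsion, because $T_\lambda$ is regular \cite[\S7]{Bre}. This proves the first claim.

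For $l\ne\chr K$, the equality $Q/l=0$ is Cartier duality for $M[l]$, or the perfectness of the Weil pairing.

Let $l=p=\chr K$. The cohomology sheaves of $M/p$ and $M'/p$ are algebraic and killed by $p$. So these complexes and $Q/p$ lie in $D_0(K)$. Put $N=(M/p)[-1]$ and consider
\[
R\bG(M'/p)\to R\bG(R\sHom(N,\Gm))\xrightarrow{\vartheta}R\bG(N)^\SD.
\]
The second map is invertible by \eqref{unip}. The composite is invertible by \eqref{input} modulo $p$, since $R\bG(M'/p)$ is reflexive. Hence $R\bG(Q/p)=0$.

Apply this over each finite separable extension $L$ of $\bar k((t))$ and take $\bar k$-points. We get $R\Gamma(L,Q/p)=0$. In the limit over $L$, the algebraic sheaves $H^q(Q/p)$ have no non-zero points over a separably closed field, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
All generators of $\cD(K)$ have duals, so all objects do. Biduality, the reflexivity of $R\bG(M)^\SD$ and the invertibility of $\theta_M$ hold for the generators by \eqref{known}(a), \eqref{input}, \eqref{unip} and \eqref{classical}. Each of these properties passes to cones and shifts.
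\end{proof}

Checking on generators also shows that $M^D$ commutes with the base change $K\to\bK(k')$ for perfect fields $k'$.

\section{Grothendieck's and \v{S}afarevi\v{c}'s conjectures}
In characteristic zero, Theorem \ref{B} is \eqref{classical} together with \cite{S20}. So we assume $\chr K=p$ in \S\S4.1--4.2.

\subsection{Cohomology of groups without tori}
We first note a property of the additive group.

\begin{Lem}\label{big}
If $V\ne0$ is split unipotent, then $\bG(V)$ is a quotient neither of a proalgebraic group nor of an ind-algebraic group.
\end{Lem}

\begin{proof}
The group $\bG(V)$ surjects onto $\bK$, and hence onto both $\bigoplus_{\mathbb N}\Ga$ and $\prod_{\mathbb N}\Ga$. A morphism from a proalgebraic group to the sum lands in a finite subsum. An epimorphism from $\varinjlim H_\lambda$ to the product is already an epimorphism on some $H_\lambda$. This is impossible if $H_\lambda$ has finite dimension.
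\end{proof}

\begin{Prop}\label{structure}
Let $G$ be a smooth algebraic group without non-trivial tori such that $\pi_0(G)$ is a $p$-group.
\begin{enumerate}
\item We have $\bH^q(G)=0$ for $q\ge2$. The sheaf $\bH^1(G)$ is a filtered direct limit of quasi-algebraic groups with unipotent identity components.
\item The sheaf $\bG(G)$ is proalgebraic if and only if $G$ is wound. In that case $\bG(G)=\Gr\cG$ and $\pi_0\bG(G)=\Phi_G$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The group $G$ is an extension of a unipotent group $U$ by an abelian variety $A$. Both have ind-proalgebraic cohomology, concentrated in degrees $0$ and $1$. For $A$ this is \cite[(3.4.3)(d)]{S20}, and for $U$ it follows from \eqref{known}(d). So the same holds for $G$.

By \cite[(3.4.3)(a)]{S20}, the sheaf $\bH^1(G)$ is torsion and locally of finite presentation. It is therefore ind-algebraic \cite[(3.4.4)]{S20}. Being torsion, it is a direct limit of quasi-algebraic groups of finite exponent.

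(b) For wound $G$, use \cite[(3.1.3)(c), (3.4.2)(a)]{S20}. Conversely, suppose that $\bG(G)$ is proalgebraic. Let $V$ be the maximal split unipotent subgroup of $G$. Then $G/V\in\cW(K)$, so $\bG(V)$ is the kernel of a morphism of proalgebraic groups. Hence $V=0$ by \eqref{big}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Write $0\to A\to G\to U\to0$ as above and put $E=G^D[1]$. We have a distinguished triangle
\begin{equation}\label{Etri}
\DD_K(U)\to E\to A^\vee.
\end{equation}
So $E$ has two possibly non-zero cohomology sheaves, $H=H^0(E)$ and $V=H^1(E)$, and both are algebraic. The group $V$ is a quotient of $H^1\DD_K(U)$, so it is split unipotent.

The kernel of $H\to A^\vee$ is unipotent. For a torus $T$, any morphism $T^\RP\to A^\vee$ factors through a smooth connected affine group $T_n$, so it is zero. Hence $H$ contains no non-trivial torus. For a prime $l\ne p$ we have $E/l=A^\vee[l][1]$, so $H$ is $l$-divisible. Thus $\pi_0(H)$ is a $p$-group, and \eqref{structure} applies to $H$.

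Put $X=R\bG(G)^\SD[1]$. It fits in a triangle $\bH^1(G)^\SD[2]\to X\to\bG(G)^\SD[1]$. From \eqref{structure} and the computation of Serre duals in \cite[(2.4.1)]{S20}, we obtain the following:
\begin{itemize}
\item $H^{-1}(X)$ is profinite;
\item $H^0(X)$ is an extension of $\Phi_G^\PD$ by a connected pro-unipotent group;
\item $H^1(X)=\sExt^1(\bG(G),\Q/\Z)$ is ind-algebraic.
\end{itemize}

By Theorem \ref{A}, $\vartheta\colon R\bG(E)\to X$ is the map from $R\bG(E)$ to its double dual. The complex $R\bG(\DD_KU)$ is reflexive. So by \eqref{Etri}, this map has the same fiber as the corresponding map for $A^\vee$. That fiber is the uniquely divisible proalgebraic group $P=\varprojlim_n\bG(A^\vee)$, placed in degree $0$ \cite[(4.2.2)]{S20}. We get
\begin{gather}
0\to H^{-1}(X)\to P\to\bG(H)\to H^0(X)\to0,\label{four}\\
H^1R\bG(E)\isomto H^1(X).\label{hone}
\end{gather}

By \eqref{four}, $\bG(H)$ is proalgebraic, so $H$ is wound. Since $\bH^2(H)=0$, the ind-algebraic group \eqref{hone} surjects onto $\bG(V)$. So $V=0$ by \eqref{big}. Thus $E=H$ is defined by a group $G^\vee\in\cW(K)$, and \eqref{hone} is the isomorphism in the theorem.

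The group $P$ is connected, so \eqref{four} gives
\[
\Phi_{G^\vee}=\pi_0\bG(G^\vee)\isomto\pi_0H^0(X)=\Phi_G^\PD.
\]

For algebraically closed $k$, this map has the following description. A point of $G^\vee(K)$ is an extension of the sheaf $G$ by $\Gm$. Apply $\bG$ and push out along the valuation. The result is a class in $\Ext^1(\bG(G),\Z)=\Hom(\Phi_G,\Q/\Z)$. For abelian varieties this is Grothendieck's pairing, by \cite[(5.1.1)]{S20}.\qed

\subsection{Groups containing tori}
Let $G$ be wound, with the order of $\pi_0(G)$ a power of the characteristic exponent of $K$. Let $T$ be its maximal torus and $Y$ the character lattice of $T$. Commutative extensions of $\Ga$ by $T$ split, so $G/T\in\cW(K)$. Put $G'=(G/T)^\vee$. Dualizing $0\to T\to G\to G/T\to0$ gives a morphism $Y\to G'$.

\begin{Prop}\label{eight}
If $k$ is algebraically closed, there is an exact sequence
\begin{multline*}
0\to\Hom(\Phi_G,\Z)\to Y(K)\to\Phi_{G'}\to\Ext^1(\Phi_G,\Z)\to H^1(K,Y)\\
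\to H^1(K,G')\to\Ext^1(\bG(G),\Q/\Z)\to H^2(K,Y)\to0.
\end{multline*}
\end{Prop}

\begin{proof}
Since $\bH^1(T)=0$, the sequence $0\to\bG(T)\to\bG(G)\to\bG(G/T)\to0$ is exact. Apply $\Ext^q(\,\cdot\,,\Z)$.

For $\bG(T)$ we get $H^q(K,Y)$ by \cite[(8.1)]{S20}. For $\bG(G/T)$ we get $0$, $\Phi_{G'}$, $H^1(K,G')$, $0$ in degrees $0,1,2,3$, by Theorem \ref{B}. The identity component of $\bG(G)$ is proalgebraic. So it has no Ext groups with values in $\Q$, and none with values in $\Z$ in degrees $\le1$ \cite[(2.3.3), (2.4.1)]{S20}. This identifies the remaining terms.
\end{proof}

\section{Duality for N\'eron models}

\subsection{The generic and special fibers}
Let $j$ be the inclusion of the generic fiber. For a sheaf $H$ on $k_\RP$, put $i_*H(T)=H(T_k)$. The functor $i_*$ is exact.

If $\Spec B\in\OK_\RP$, the $\pi$-adic completion of $B$ is $\bO(B/\pi)$. Hence $\Hom_\OK(B,\bO(R))=\Hom_k(B/\pi,R)$. As in \cite[\S3]{KS}, it follows that $i_*$ has the left adjoint
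\[
i^*F=\text{the sheafification of }R\mapsto F(\bO(R)).
\]
This functor is exact, because an \'etale cover of $\bO(R)$ is refined by $\bO(R')$ for an \'etale cover $R'$ of $R$. We have $i^*i_*=\mathrm{id}$, so $i_*$ is fully faithful on derived categories. For smooth $\cG$ we have $i^*\cG=\Gr\cG$.

In characteristic zero we use two known facts about a finite $p$-primary Galois module $N$.
\begin{itemize}
\item[(N1)] If $B$ is flat over $\OK$ and henselian along $\pi$, then $R\Gamma(B[1/\pi],N)$ is unchanged by $\pi$-adic completion (Fujiwara--Gabber, \cite[XX, \S4.4]{ILO}).
\item[(N2)] On perfections of smooth $k$-schemes, the sheaves $i^*R^qj_*N$ are quasi-algebraic groups \cite[Thm.\ 1.2(1)]{BS}.
\end{itemize}
By (N1), the functor $R\mapsto R\Gamma(\bK(R),N)$ commutes with filtered direct limits. So (N2) holds on all of $k_\ps$. For $q\ge2$ these groups have no non-zero $\bar k$-points, so they vanish.

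\begin{Prop}\label{gm}
Let $\cG_m$ be the N\'eron lft-model of $\Gm$. Then $Rj_*\Gm=\cG_m$ on $\OK_\ps$.
\end{Prop}

\begin{proof}
The N\'eron mapping property gives $j_*\Gm=\cG_m$. Let $B$ be the strict henselization of an object of $\OK_\ps$ at a point of its special fiber. It is a filtered direct limit of strict henselizations of smooth $\OK$-algebras. So $H^q(B[1/\pi],\Gm)$ is zero for $q=1$ and torsion for $q\ge2$. By smooth base change it has no $l$-torsion for $l\ne p$ and $q\ge2$. It remains to treat the $p$-torsion for $q\ge2$.

If $\chr K=0$, the $p$-torsion is a quotient of $H^q(B[1/\pi],\mu_p)$. This group vanishes by (N1) and (N2).

If $\chr K=p$, the $p$-torsion is a quotient of $H^{q-1}(B[1/t],\nu_1(1))$. By \eqref{cartierseq}, it suffices to show that $1-C$ is surjective on $B[1/t]\dlog t$. The operator $C$ maps $t^{-n}B\dlog t$ into $t^{-\lfloor n/p\rfloor}B\dlog t$. So the cokernel is generated by the forms $f\dlog t$ with $f\in B$. Solving $x^p-x=f$ in $B$ gives $f\dlog t=(1-C)(x^p\dlog t)$.
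\end{proof}

\subsection{Smooth models modulo $p$}
In this subsection $\chr K=p$.

\begin{Prop}\label{models}
If $\cG$ is a smooth separated $\OK$-group of finite type, then $\cG/p\in D_0(\OK)$.
\end{Prop}

\begin{proof}
The sheaf $i_*\Ga$ is the cokernel of $t$ on $\Ga$. So $i_*D_0(k)\subset D_0(\OK)$. Let $\cG(m)$ be the $m$-fold dilatation of $\cG$ along the unit section. As a sheaf it is the kernel of the surjection $\cG\to i_*\Gr_m\cG$. Since $\cG_k/p\in D_0(k)$, we may replace $\cG$ by $\cG(1)$.

Let $H$ be an algebraic sheaf over $K$. A \emph{small model} of $H$ is a smooth separated $\OK$-group $\cH$ of finite type with unipotent special fiber, together with an isomorphism of sheaves $j^*\cH\cong H$. The sheaf $\cH$ is then a subsheaf of $j_*H$. The group $\cG(1)$ is a small model, and if $\cH$ is one then so are $\cH(m)$ and $\cH_n$. We make two observations.

(i) \emph{Let $f\colon H\to H'$ be a morphism, and let $\cH$, $\cH'$ be small models. Then $f$ maps $\cH(m)$ into $\cH'$ for large $m$.} Indeed, $f$ comes from a homomorphism $(\cH_n)_K\to\cH'_K$. By continuity at the origin, this extends to $\cH_n(m)\to\cH'$ for large $m$. Finally $\cH_n(m)=\cH(mp^n)$ as sheaves.

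In particular, any two small models of $H$ contain a third. If $\cH'\subset\cH$ are two of them, choose $\cH'(m')\subset\cH(m)\subset\cH'$. Then $\cH/\cH'$ is $i_*$ of the cokernel of $\Gr_{m'}\cH'\to\Gr_m\cH$, so it lies in $D_0(\OK)$. Thus $H\mapsto\cH$ defines an additive functor $\mu$, on the sheaves that have small models, with values in the Verdier quotient $D(\OK_\RP)/D_0(\OK)$.

(ii) \emph{Let $0\to H'\to H\to H''\to0$ be an exact sequence of algebraic sheaves. If $H$ has a small model, the sequence extends to an exact sequence of small models.} Replacing a model $\cH$ by $\cH_n$, we may assume that $H\to H''$ is a homomorphism of algebraic groups. Then $H'$ is defined by the maximal smooth subgroup $G'$ of its kernel.

The group smoothening of the closure of $G'$ in $\cH$ is a finite sequence of dilatations along smooth subgroups of the special fibers \cite[7.1, Lem.\ 4, Thm.\ 5]{BLR}. Perform the same dilatations on $\cH$. This gives a small model, again called $\cH$, in which the closure $\cH'$ of $G'$ is smooth. The quotient $\cH/\cH'$ is a scheme \cite[Thm.\ 4.C]{Ana}, and it is a small model of $H''$. The quotient map is smooth, hence surjective for the \'etale topology.

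By (ii), $\mu$ turns short exact sequences into distinguished triangles. It kills $\Ga$. By \eqref{known}(d), it kills every unipotent group of exponent $p$. By induction on the exponent, it kills every unipotent group that has a small model.

Let $G=\cG_K$. The sheaf kernel and cokernel of $p\colon G\to G$ are unipotent, and they have small models by (ii). So $\mu(p)$ is invertible, which is the assertion.
\end{proof}

\begin{Lem}\label{support}
If $X\in D_0(\OK)$ and $j^*X=0$, then $X\cong i_*Y$ for a bounded complex $Y$ with ind-algebraic cohomology.
\end{Lem}

\begin{proof}
By \eqref{BD}(b), ind-algebraic groups are closed under kernels, cokernels and extensions of sheaves on $k_\RP$. So the complexes $i_*Y$ of the stated kind form a thick subcategory. It contains the fiber of $X\to Rj_*j^*X$ for $X=\Ga$, which is $i_*(\bK/\bO)[-1]$. Hence it contains this fiber for every $X\in D_0(\OK)$.
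\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\cH$ be $\cG$ or $\cG^0$. Apply $R\sHom(\cH,\,\cdot\,)[1]$ to $0\to\Gm\to\cG_m\to i_*\Z\to0$. By \eqref{gm}, Theorem \ref{B} and \eqref{BD}(a), we get a triangle on $\OK_\ps$:
\begin{equation}\label{tri}
R\sHom(\cH,\Gm)[1]\to Rj_*G^\vee\xrightarrow{\delta_\cH}i_*R\sHom_k(\Gr\cH,\Z)[1].
\end{equation}

The same results show that the pairing $G^\vee\otimes^LG\to\Gm[1]$ extends uniquely to a pairing $\cG^\vee\otimes^L\cG\to\cG_m[1]$ on $\OK_\RP$. For a perfect field $k'$ over $k$, the ring $\bO(k')$ lies in $\OK_\ps$ by N\'eron desingularization. N\'eron models and the extended pairing commute with base change to $\bO(k')$.

\begin{Lem}\label{compat}
Let $k$ be algebraically closed. On sections over $\OK$, the map
\[
\delta_\cH\colon H^q(K,G^\vee)\to\Ext^{q+1}_k(\Gr\cH,\Z)
\]
is $\vartheta$ followed by restriction along $\Gr\cH\to R\bG(G)$.
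\end{Lem}

\begin{proof}
The target is the same on $k_\RP$ and on the ind-rational pro-\'etale site \cite[(2.3.1), (2.3.2)]{S20}. An element of the source is a morphism $c\colon G\to\Gm[q+1]$. By \eqref{gm} and \eqref{BD}(a), it is the generic fiber of a unique morphism $\tilde c\colon\cH\to\cG_m[q+1]$ on $\OK_\RP$.

The class $\delta_\cH(c)$ is $i^*\tilde c$ followed by $\Gr\cG_m\to\Z$. On ind-rational algebras $k'$, restriction along $\bO(k')\to\bK(k')$ carries $i^*\tilde c$ to $R\bG(c)$. It also identifies $\Gr\cG_m\to\Z$ with the valuation. This proves the claim.
\end{proof}

\emph{Step 1: the morphism and its cone.}
Let $T\in k_\ps$ be affine. The group $\Gr\cG^0$ is a limit of smooth connected groups, so $R\Gamma((\Gr\cG^0)^s\times T,\Q)=R\Gamma(T,\Q)$. The resolution of \S2.2 then gives $R\sHom_k(\Gr\cG^0,\Q)=0$ on $k_\ps$. Connectedness also gives $\sHom_k(\Gr\cG^0,\Q/\Z)=0$. Hence, for $\cH=\cG^0$, the third term of \eqref{tri} lies in degrees $\ge1$. Its cohomology is torsion by \eqref{BD}(b).

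Therefore $\cG^\vee=j_*G^\vee\to Rj_*G^\vee$ lifts uniquely to a morphism
\[
\beta\colon\cG^\vee\to R\sHom(\cG^0,\Gm)[1].
\]
By \eqref{BD}(a), $\beta$ is defined on $\OK_\RP$. By uniqueness, it commutes with base change to $\bO(k')$. Let $Q$ be its cone. On $\OK_\ps$ we have a triangle
\[
Q\to\tau_{\ge1}Rj_*G^\vee\to i_*R\sHom_k(\Gr\cG^0,\Z)[1].
\]

The middle term has torsion cohomology. Indeed, $G^\vee$ is an extension of a group of finite exponent by an abelian variety, and an abelian scheme over a regular noetherian base has torsion higher cohomology. So $Q$ has torsion cohomology on $\OK_\ps$.

Apply \eqref{compat} and Theorem \ref{B} over $\bK(k')$. They show that $\delta_{\cG^0}$ is bijective on sections in degree $1$. In higher degrees both groups vanish. Thus
\begin{equation}\label{points}
R\Gamma(\bO(k'),Q)=0\quad\text{for every algebraically closed field }k'\supset k.
\end{equation}
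To prove that $\beta$ is invertible on $\OK_\ps$, it remains to show that $Q/l$ vanishes there for every prime $l$.

\emph{Step 2: $l\ne p$.}
Multiplication by $l$ is \'etale on $\cG^\vee$, and it is \'etale and surjective on $\cG^0$. So $Q/l$ is the cone of
\[
\cG^\vee/l\to R\sHom_{\Z/l\Z}(\cG^0[l],\mu_l)[1].
\]
By smooth base change, both terms on $\OK_\ps$ are pullbacks of constructible complexes on the small \'etale site of $\OK$. The generic stalk of the cone is zero. The closed stalk is zero by \eqref{points}.

\emph{Step 3: $l=p$.}
We claim that $Q/p\cong i_*Y$, where $Y$ has ind-algebraic cohomology on $k_\ps$. Granting this, \eqref{points} shows that these groups have no non-zero points in any algebraically closed field. So they vanish.

If $\chr K=p$, then $Q/p\in D_0(\OK)$ by \eqref{models}, \eqref{gmdual} and \eqref{known}(a). Its generic fiber lies in $D_0(K)$ and vanishes on $K_\ps$, so it is zero. The claim now follows from \eqref{support}.

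Let $\chr K=0$, with absolute ramification index $e$. Write $\Gamma_xF$ for the fiber of $F\to Rj_*j^*F$. Let $\mathcal L$ be one of $\cG^\vee$, $\cG^0$, $\Gm$, with generic fiber $L$. For large $m$, multiplication by $p$ is an \'etale morphism $\mathcal L(m)\to\mathcal L(m+e)$ between the dilatations, and it is invertible on the special fibers. So for flat $B$ henselian along $\pi$,
\[
\mathcal L(B)\otimes^L\Z/p\Z\cong\operatorname{Cone}\bigl(\mathcal L(B/\pi^m)\xrightarrow{p}\mathcal L(B/\pi^{m+e})\bigr).
\]
In particular $(\Gr\mathcal L)/p\in D_0(k)$.

This formula and (N1) show that the stalks of $\Gamma_x(\mathcal L/p)$ depend only on $\pi$-adic completions. Hence
\[
\Gamma_x(\mathcal L/p)=i_*Y_{\mathcal L},\qquad
Y_{\mathcal L}=\operatorname{Fiber}\bigl((\Gr\mathcal L)/p\to i^*Rj_*(L[p])[1]\bigr).
\]
By (N2), $Y_{\mathcal L}$ has quasi-algebraic cohomology on $k_\ps$. The natural map $(\Z/p\Z)[-1]\to Y_{\Gm}$ is invertible there, since it is so on $\bar k$-points by Kummer theory.

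The Weil pairing gives $j^*(Q/p)=0$. So $Q/p=\Gamma_x(Q/p)=i_*Y$, where $Y$ is the cone of
\[
Y_{\cG^\vee}\to R\sHom_k(\Gr\cG^0,Y_{\Gm})[1].
\]
By \eqref{BD}(a), the target agrees on $k_\ps$ with $R\sHom_k(\Gr\cG^0,\Z/p\Z)$. This complex is $\DD_k((\Gr\cG^0)/p)$, which lies in $D_0(k)$. The claim follows, and with it the first formula of Theorem \ref{C}.

\emph{Step 4: the second formula.}
The first formula says that $\delta_{\cG^0}$ is invertible on cohomology sheaves of degree $\ge1$. We have $R\sHom_k(\Phi_G,\Z)[1]=\Phi_G^\PD$. So the third term of \eqref{tri} for $\cH=\cG$ has $H^0=i_*\Phi_G^\PD$, and it has the same higher cohomology as for $\cG^0$. It follows that $R\sHom(\cG,\Gm)[1]$ is the fiber of
\[
H^0(\delta_\cG)\colon\cG^\vee\to i_*\Phi_G^\PD.
\]
This morphism factors through $i_*\Phi_{G^\vee}$. By \eqref{compat}, it is given there by the pairing of Theorem \ref{B}. So it is surjective with kernel $\cG^{\vee0}$.\qed

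\section{Imperfect residue fields}
Let $K=k((t))$, let $b_1,\dots,b_r$ be a $p$-basis of $k$, and put $d=r+1$. If $R$ is relatively perfect over $k$, then $b_1,\dots,b_r,t$ is a $p$-basis of $\bK(R)=R((t))$. So this ring is relatively perfect over $K$, and $R\Psi$ is defined. Write $\Psi^q$ for its cohomology sheaves. We have $R\Psi\Ga=\bK$.

\subsection{Cohomology of wound unipotent groups}
Call a sheaf on $k_\RP$ \emph{strict} if it is the union of an increasing sequence of unipotent algebraic subsheaves.

\begin{Prop}\label{strict}
Let $U$ be a wound unipotent $K$-group with N\'eron model $\cU$.
\begin{enumerate}
\item We have $\Psi^0U=\Gr\cU$ and $\sHom(\Psi^0U,\nu_\infty(r))=(\Phi^w_U)^\vee$.
\item The sheaf $\Psi^1U$ is strict, and $\Psi^qU=0$ for $q\ge2$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The scheme $\cU$ is affine \cite[Prop.\ 2.3.1]{Ana}. A relatively perfect $k$-algebra $R$ is reduced. Its local rings $R_{\mathfrak p}$ at minimal primes are separable field extensions of $k$. Hence $U(R_{\mathfrak p}((t)))=\cU(R_{\mathfrak p}[[t]])$ by \cite[7.2, Cor.\ 2]{BLR}.

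Given a point of $U(R((t)))$, the polar coefficients of its affine coordinates therefore vanish in every $R_{\mathfrak p}$. So they vanish in $R$, and $\Psi^0U=\Gr\cU$. The kernel of $\Gr_m\cU\to\Phi^w_U$ is split. So the second equality follows from \eqref{known}(a) and \eqref{BD}(c).

(b) Suppose first that $pU=0$. Write $U=\ker(f\colon\Ga^m\to\Ga)$ as in \eqref{known}(d), with principal part $P=\sum c_ix_i^{q_i}$. Then $\Psi^1U$ is the cokernel of $f\colon\bK^m\to\bK$, and the higher sheaves vanish.

Put $q=\max q_i$. For $x\in R((t))^m$, put $w(x)=\min_i q_i\ord_t(x_i)$. The $K^q$-linear map
\[
\textstyle\bigoplus_iK^{q_i}\to K,\qquad(y_i)\mapsto\sum c_iy_i,
\]
is injective because $P$ has no non-trivial zero. Here $K^{q_i}$ is the subfield of $q_i$-th powers. Choose a $K^q$-linear retraction. By relative perfectness, it extends linearly over $R((t))^q$ to a map $R((t))\to\bigoplus_iR((t))^{q_i}$. This map sends $P(x)$ to $(x_i^{q_i})$, and it lowers $t$-adic orders by a bounded amount. So there is a constant $c$, independent of $R$, such that
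\[
\ord_tP(x)\le w(x)+c.
\]
For $w(x)\le0$, the other terms of $f$ have order at least $w(x)/p-c'$, for another constant $c'$. Hence $\ord_tf(x)\le w(x)+c$ whenever $w(x)$ is sufficiently negative.

It follows that for each $N\ge0$ there is an $N'\ge0$ with
\[
f^{-1}(t^{-N}\bO)\subset\mathbf L:=t^{-N'}\bO^m.
\]
Choose $N''\ge N$ with $f(\mathbf L)\subset t^{-N''}\bO$. Since $f$ has a non-zero linear term, successive approximation gives $t^a\bO\subset f(\bO^m)$ for some $a\ge0$. So for large $a'$, the sheaf $t^{-N''}\bO/f(\mathbf L)$ is the cokernel of the morphism of vector groups
\[
\mathbf L/t^{a'}\bO^m\to t^{-N''}\bO/t^a\bO.
\]
The image of $t^{-N}\bO$ in $\Psi^1U$ is isomorphic to the image of $t^{-N}\bO/t^a\bO$ in this cokernel. It is therefore algebraic. These images exhaust $\Psi^1U$, so $\Psi^1U$ is strict.

In general we use induction on the exponent. Let $U'$ and $U''$ be the sheaf kernel and image of $p$ on $U$. Both are wound, and we have an exact sequence
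\[
\Psi^0U''\to\Psi^1U'\to\Psi^1U\to\Psi^1U''\to0.
\]
By (a) and \eqref{BD}(b), (c), the first map has algebraic image. So its cokernel $J=\bigcup J_n$ is strict.

Let $H\subset\Psi^1U''$ be algebraic. Its inverse image in $\Psi^1U$ is an extension of $H$ by $J$. By \eqref{BD}(b), this extension is pushed out from an extension by some $J_n$, so it is strict. A diagonal choice, using \eqref{BD}(b) again, shows that an increasing countable union of strict sheaves is strict. This finishes the proof.
\end{proof}

\subsection{The trace morphism}
For $r=0$ the trace is the valuation. In general we construct it from the tame symbol.

As in the proof of \eqref{gm}, the operator $C$ lowers pole orders on $\Psi^0\Omega^d$. The equation $x^p-x=f$ with $f\in R[[t]]$ is solvable \'etale locally on $R$. Hence $1-C$ is surjective on $\Psi^0\Omega^d$. By d\'evissage, $R\Psi\nu_n(d)$ is a sheaf $P_n$ in degree $0$. By \eqref{strict}(a), $P_n$ is an inverse limit of smooth affine groups with faithfully flat transition maps.

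For a field $k'$ relatively perfect over $k$, the Bloch--Kato--Gabber theorem \cite[\S2]{BK} and the tame symbol give a homomorphism
\[
P_n(k')=K^M_d(k'((t)))\otimes\Z/p^n\Z\to K^M_r(k')\otimes\Z/p^n\Z=\nu_n(r)(k'),
\]
natural in $k'$. Evaluate it at the generic points of $P_n$. This gives a rational map from a finite level of $P_n$ to a smooth group defining $\nu_n(r)$. Naturality at the generic points of $P_n\times P_n$ shows that this rational map is additive. So it extends to a homomorphism $P_n\to\nu_n(r)$ by Weil's lemma, which is used in the same way in \cite[(3.4.5)]{S20}.

These homomorphisms are compatible in $n$, as one checks at generic points. Their limit is the \emph{trace morphism}
\[
R\Psi\nu_\infty(d)\to\nu_\infty(r).
\]
The same check shows that for $n=1$ it is induced by the residue
\[
\Res\colon\Psi^0\Omega^d\to\Omega^r,\qquad\textstyle\sum_i\omega_it^i\wedge\dlog t\mapsto\omega_0.
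\]

\subsection{Proof of Theorem \ref{D}}
(a) Cup product and the trace give a natural morphism $R\Psi(\DD_KM)\to\DD_k(R\Psi M)$. It suffices to treat $M=\Ga$.

The map $\Res$ commutes with $C$. So the morphism is induced by the pairing $(f,\omega)\mapsto\Res(f\omega)$ and the boundary of \eqref{cartierseq} over $k$. Write $\bK=\bigoplus_{i<0}\Ga t^i\times\prod_{i\ge0}\Ga t^i$. By \eqref{known}(a) and \eqref{BD}(c),
\[
R\Hom_R(\bK,\nu_\infty(r))=\Bigl(\prod_{i<0}\Omega^r_R\oplus\bigoplus_{i\ge0}\Omega^r_R\Bigr)[-1]
\]
for every relatively perfect $k$-algebra $R$. The residue pairing identifies this complex with $\Omega^d_{R((t))}[-1]$, as required.

(b), (c) By \eqref{strict}(a), the pairing $\Psi^0U^\vee\times\Psi^0U\to\nu_\infty(r)$ factors through a pairing
\begin{equation}\label{wpair}
\Phi^w_{U^\vee}\times\Phi^w_U\to\nu_\infty(r).
\end{equation}
All constructions commute with the passage to a separable closure of $k$. So we may assume that $k$ is separably closed.

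Write $\Psi^1U=\bigcup H_n$ as in \eqref{strict}(b). We have $\Ext^q(H,\nu_\infty(r))=0$ for every unipotent algebraic $H$ and every $q\ge2$. Applied to $H_{n+1}/H_n$, this shows that the inverse system $\Ext^1(H_n,\nu_\infty(r))$ has surjective transition maps. So its $\varprojlim^1$ vanishes, and
\[
\Ext^q(\Psi^1U,\nu_\infty(r))=0\qquad(q\ge2).
\]

Now dualize the triangle $\Psi^0U\to R\Psi U\to\Psi^1U[-1]$ and use (a). In degree $1$ we get (c). In degree $0$ we get a surjection
\[
U^\vee(K)\to\Hom(\Psi^0U,\nu_\infty(r))=(\Phi^w_U)^\vee(k).
\]
Thus the morphism $\Phi^w_{U^\vee}\to(\Phi^w_U)^\vee$ defined by \eqref{wpair} is an epimorphism.

Exchanging $U$ and $U^\vee$ shows that its transpose is an epimorphism too. By biduality over $k$, the morphism itself is then a monomorphism. This proves (b).\qed

\begin{Rmk}
Let $U=\Z/p\Z$. Then $U^\vee=\nu_1(r+1)$, and (b) gives $\Phi^w_{U^\vee}=\nu_1(r)$. This wound quotient was observed in \cite{OS}. It is connected for $r>0$, whereas $\Phi_U=\Z/p\Z$. So $\Phi^w$ cannot be replaced by $\Phi$ in Theorem \ref{D}.

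Part (b) can be iterated. Let $F=k_0((t_1))\cdots((t_n))$ with $k_0$ perfect. Applying $\Phi^w$ $n$ times to a wound unipotent $F$-group and to its dual gives two finite \'etale $k_0$-groups, and they are Pontryagin dual to each other.
\end{Rmk}

\begin{thebibliography}{SGA7}

\bibitem[Ana]{Ana} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Beg]{Beg} L. B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.) 4 (1980/81).

\bibitem[BB]{BB} A. Bertapelle and S. Bosch, \emph{Weil restriction and Grothendieck's duality conjecture}, J. Algebraic Geom. 9 (2000).

\bibitem[BS]{BS} A. Bertapelle and T. Suzuki, \emph{The relatively perfect Greenberg transform and cycle class maps}, arXiv:2009.05084.

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

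\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bre]{Bre} L. Breen, \emph{Extensions of abelian sheaves and Eilenberg--MacLane algebras}, Invent. Math. 9 (1969/70).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[GA]{GA} C. D. Gonz\'alez-Avil\'es, \emph{Local duality theorems for commutative algebraic groups}, arXiv:2305.08699.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, 1972.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[Kat]{Kat} K. Kato, \emph{Duality theories for the $p$-primary \'etale cohomology I}, in Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986.

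\bibitem[KS]{KS} K. Kato and T. Suzuki, \emph{Duality theories for $p$-primary \'etale cohomology III}, arXiv:1810.02218.

\bibitem[Ove]{Ove} O. Overkamp, \emph{N\'eron models of pseudo-Abelian varieties}, arXiv:2003.03764.

\bibitem[OS]{OS} O. Overkamp and T. Suzuki, \emph{Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.

\bibitem[Pep]{Pep} C. P\'epin, \emph{Dualit\'e sur un corps local de caract\'eristique positive \`a corps r\'esiduel alg\'ebriquement clos}, arXiv:1411.0742.

\bibitem[RR]{RR} G. Ribeiro and Z. Rosengarten, \emph{Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem[Ros]{Ros} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, arXiv:1805.00522.

\bibitem[Sch]{Sch} P. Scholze, \emph{Lectures on condensed mathematics}, Bonn, 2019.

\bibitem[S19]{S19} T. Suzuki, \emph{N\'eron models of 1-motives and duality}, arXiv:1806.07641.

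\bibitem[S20]{S20} T. Suzuki, \emph{Grothendieck's pairing on N\'eron component groups: Galois descent from the semistable case}, Kyoto J. Math. 60 (2020); arXiv:1410.3046.

\bibitem[S22]{S22} T. Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

\bibitem[Tot]{Tot} B. Totaro, \emph{Pseudo-abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\end{thebibliography}

\end{document}
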